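\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,mathrsfs,hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{corol}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathbb A}
\newcommand{\T}{\mathbb T}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\X}{\mathscr X}
\newcommand{\cJ}{\mathscr J}
\newcommand{\cL}{\mathscr L}
\newcommand{\cN}{\mathscr N}
\newcommand{\cO}{\mathscr O}
\newcommand{\cF}{\mathscr F}
\newcommand{\cW}{\mathscr W}
\newcommand{\cY}{\mathscr Y}
\newcommand{\cZ}{\mathscr Z}
\newcommand{\h}{\mathsf h}
\newcommand{\hst}{\mathsf h_{\mathrm{st}}}
\newcommand{\Ast}{A^*_{\mathrm{st}}}
\newcommand{\bt}{{\boldsymbol\theta}}
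\newcommand{\euler}{\varepsilon}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\spe}{sp}

\begin{document}
\title{Hall induction and orbifold products for Artin stacks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The aim of this paper is to extend the orbifold product of Edidin, Jarvis and Kimura to group actions with stabilizers of positive dimension. Let $\X$ be any smooth quotient stack with a good moduli space. We prove (Theorem~\ref{thm.main}) that the integral Chow group and the Grothendieck group of its cyclotomic inertia stack, modulo explicit relations given by Hall induction, are commutative and associative rings which depend only on $\X$. The product is defined by letting two twisted arcs collide.

For actions with finite stabilizer there are no relations, and the product is the one given by the logarithmic trace (Theorem~\ref{thm.compare}). For $\GL_k$ acting on $k\times N$ matrices we obtain the quantum cohomology of the Grassmannian. We also show (Proposition~\ref{prop.nogo}) that the theorem becomes false if either the relations or the good moduli space is omitted.
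\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

\subsection{Statement of results}
Let a linear algebraic group $G$ act on a smooth complex algebraic space $X$, and put $\X=[X/G]$. For actions with finite stabilizer, Edidin, Jarvis and Kimura \cite[Theorem 6.10]{EJK} proved that
\begin{equation}\label{eq.ejk}
a\star b=\mu_*\bigl(e_1^*a\cdot e_2^*b\cdot\euler(\T^{tw})\bigr)
\end{equation}
is an associative product on the Chow groups and the $K$-theory of the inertia stack. Here $e_1,e_2,\mu$ are the projections and the multiplication map of the double inertia stack, and $\euler(\T^{tw})$ is the Euler class of a bundle built from $\T=TX-\mathfrak g$ by the logarithmic trace. They also proposed to define products for Artin quotient stacks. Formula \eqref{eq.ejk} is not available there: a product of two elements of finite order can have infinite order, and $\mu$ need not be proper.

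We construct a product whenever $\X$ has a good moduli space. This covers all actions with finite stabilizer, all actions of reductive groups on smooth affine varieties, and all smooth semistable loci of geometric invariant theory.

The construction starts from the cyclotomic inertia stack
$$I_\mu\X=\coprod_g\,[X^g/Z_G(g)],$$
where $g$ runs over the conjugacy classes of elements of finite order. Suppose that $g'$ is obtained by moving $g$ slightly along a cocharacter of its centralizer. The attracting set of the cocharacter defines a \emph{Hall induction} map $\Ind$ from the sector of $g'$ to the sector of $g$. We adjoin rational powers of a variable $q$ of degree one and impose the relations
$$a=q^d\,\Ind(a),$$
where $d$ makes the relation homogeneous for the age grading. The resulting quotients of the Chow group and the Grothendieck group of $I_\mu\X$ are denoted $\Ast(\X)$ and $K_{\mathrm{st}}(\X)$ (Definition~\ref{def.st}).

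Our main result, Theorem~\ref{thm.main}, is that $\Ast(\X)$ and $K_{\mathrm{st}}(\X)$ are commutative and associative rings, independent of the presentation of $\X$. No primes are inverted. The first ring is graded by age, the untwisted sector acts in the usual way, and \'etale base change on the moduli space gives ring homomorphisms.

When the action has finite stabilizer the relations are vacuous, and Theorem~\ref{thm.compare} identifies our product with \eqref{eq.ejk}. The associativity theorem of \cite{EJK} is therefore a special case. In general our rings surject onto the orbifold rings of the stable locus (Corollary~\ref{cor.stable}). They can be nonzero when that locus is empty: Example~\ref{ex.grass} yields the small quantum cohomology of Grassmannians.

One would like a product on all of $A^*(I_\mu\X)$, for every smooth quotient stack. Proposition~\ref{prop.nogo} shows that none exists. Some relations are needed already for $O(2)$ acting on $\C^2$, and without a good moduli space the theorem fails even for Deligne--Mumford stacks. We obtain a closed formula such as \eqref{eq.ejk} only for finite stabilizers and for tori, and we do not treat stacks that are not quotients.

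\subsection{Collisions of twisted arcs}
A loop in $\X$ is a map from a punctured formal disc whose image in the moduli space extends over the puncture. Every loop extends to a twisted arc, and the central value of a twisted arc is a point of $I_\mu\X$. For finite stabilizers the extension is unique. In general the extensions are the rational points of a convex subset of a building, and the Hall relations record the passage from one to another. In this way $\Ast(\X)$ is the Chow group of the stack of loops (Theorem~\ref{thm.presentation}).

To multiply two classes we place twisted arcs at $t=0$ and $t=z$ and specialize to $z=0$. The main technical point is that this family has a limit on which intersection theory makes sense (Proposition~\ref{prop.collision}). Associativity then follows from a collision of three points. The logarithmic trace appears as an excess normal bundle.

\subsection{Connection to other literature}
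Orbifold products were introduced by Chen and Ruan \cite{CR} and developed algebraically in \cite{FG,AGV,JKK,EJK}. Fu and Nguyen \cite{FN} extended \eqref{eq.ejk} to higher Chow groups and higher $K$-theory, still for finite stabilizers. For infinite stabilizers there are the inertial rings of torus actions \cite{GHK,GHHK}, and the ring of Chen, Du and Li \cite{CDL}, which is built from commuting elements of a connected compact group. Huang, Satriano and Usatine \cite{HSU} define stringy cohomology groups of Artin stacks in order to compute stringy Hodge numbers.

Multiplication by collision of points is the fusion of Beilinson and Drinfeld (see \cite{Zh}), and the factorization property of formal loops is due to Kapranov and Vasserot \cite{KV}. Closest to our method is the work of Budur \cite[Theorem 1.1]{Bu}. He specializes Borel--Moore cycles along collisions to obtain a rational ``loop cohomology'' ring for every smooth affine variety. What is added here is the construction for stacks, its description by $I_\mu\X$, and the comparison with \eqref{eq.ejk}. Our rings are also analogous to the loop group equivariant quantum cohomology of Pomerleano and Teleman \cite{PT}, but we claim no comparison.

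We handle infinite-dimensional stacks as in \cite{BFN,BKV}. Twisted arcs come from Yasuda \cite{Ya}, and our limit families were suggested by the warped arcs of Satriano and Usatine \cite{SU}. The description of twisted extensions by convex subsets of a building is due to Groechenig, Wyss and Ziegler \cite{GWZ}, and their existence is a theorem of Bejleri, Inchiostro and Satriano \cite{BIS}. For Hall induction on general stacks see \cite[Section 8.1]{BDIKP}.

\section{Background}

{\bf Conventions.}
We work over $\C$. Algebraic spaces are quasi-separated, and $X$ is smooth of finite type. \emph{Proper} morphisms are understood to be representable and of finite presentation. For a quotient stack of finite type, $\h$ denotes either the integral Chow group \cite{EG,Kr} or the Grothendieck group of coherent sheaves \cite{Th}, tensored with $\Z[q^\Q]$. Accordingly, $\euler(V)$ is the top Chern class of $V$ or $\lambda_{-1}(V^*)$.

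\subsection{Good moduli spaces and covariants}\label{sec.good}
Assume that $\X=[X/G]$ has a good moduli space $M$ \cite{Al}. Replacing $X$ by $\GL_n\times_GX$, we may assume that $G=\GL_n$. It is convenient to allow products, so until Section~\ref{sec.examples}, \emph{$G$ is a product of general linear groups}, embedded block-diagonally in $\GL_n$. Lattices and norms will be direct sums over the blocks.

The hypothesis says that there is an invariant affine morphism $\pi\colon X\to M$ to an algebraic space of finite type with $(\pi_*\cO_X)^G=\cO_M$. For a representation $V$, let $\cF_V=(\pi_*\cO_X\otimes V)^G$. This is the coherent sheaf of \emph{covariants}, that is, of equivariant maps $X\to V$.

Choose an \'etale cover $M'\to M$ by an affine scheme. Then $X'=X\times_MM'$ is the zero scheme of an equivariant polynomial map $F\colon V_0\to W_0$ between representations. Fix a finite set $\Sigma$ of irreducible representations containing the constituents of $\C$, $\C^n$, $\mathfrak g$, $V_0$ and $W_0$. Let $\Pi$ be the set of weights of the members of $\Sigma$.

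\subsection{Cyclotomic inertia and Hall induction}
For $\theta\in\Q^n$ put $g=\exp(2\pi\sqrt{-1}\,\theta)$ and $I_\theta=[X^g/Z_G(g)]$. This \emph{sector} depends only on $\theta$ modulo $\Z^n$ and the Weyl group, and $I_\mu\X$ is the disjoint union of the sectors. The \emph{age} of $g$ on a representation is the sum of the numbers $\alpha\in[0,1)$ for which $\exp(2\pi\sqrt{-1}\,\alpha)$ is an eigenvalue, counted with multiplicity. The degree of a cycle on $I_\theta$ is its codimension plus the age of $g$ on $\T$.

We say that $\theta'\ne\theta$ is \emph{adjacent} to $\theta$ if every $\rho\in\Pi$ is either constant on the segment $(\theta,\theta']$ or takes no integer value on it. Put $\lambda=\theta'-\theta$. Then $X^{g'}$ is the fixed locus of $\lambda$ in $X^g$, and $Z_G(g')$ is the Levi factor of the parabolic subgroup $P\subset Z_G(g)$ defined by $\lambda$. Let $X^+\subset X^g$ be the attracting set, where $\lim_{s\to0}s^\lambda x$ exists over $\pi(x)$. It is closed because $\pi$ is affine. In the diagram
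\begin{equation}\label{eq.hall}
I_{\theta'}\longleftarrow[X^+/P]\longrightarrow I_\theta
\end{equation}
the first map is smooth and the second is proper. Pullback followed by pushforward defines $\Ind\colon\h(I_{\theta'})\to\h(I_\theta)$.

\begin{defi}\label{def.st}
Let $\hst(\X)$ be the quotient of $\h(I_\mu\X)=\bigoplus\h(I_\theta)$ by the \emph{Hall relations} $a=q^d\Ind(a)$. Here $\theta'$ is adjacent to $\theta$, the class $a$ is supported on a connected component of $I_{\theta'}$, and $d$ is the weight of $\lambda$ on $\det\T$ along that component. In the two theories we write $\Ast(\X)$ and $K_{\mathrm{st}}(\X)$.
\end{defi}

In passing from $\theta$ to $\theta'$, the fractional part of $\rho$ increases by $\rho(\lambda)+1$ if $\rho(\theta)\in\Z$ and $\rho(\lambda)<0$, and by $\rho(\lambda)$ otherwise. The map $\Ind$ raises codimension by the virtual number of weights of the first kind in $\T$. Hence $\Ast(\X)$ is $\Q$-graded, with $\deg q=1$.

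\subsection{Intersection theory on placid stacks}\label{sec.placid}
We call a stack $\cZ$ \emph{placid} if it is the limit of a tower of finite type quotient stacks $\cZ_m=[Z_m/K_m]$ of the following kind. The $K_m$ are smooth affine group schemes over a fixed variety, and the transition maps of the $Z_m$ and of the $K_m$ are smooth, affine and surjective. Put $\h(\cZ)=\varinjlim\h(\cZ_m)$, using smooth pullback.

By the usual limit arguments, a morphism from $\cZ$ to a stack of finite type factors through some $\cZ_m$. Likewise a representable, finitely presented morphism to $\cZ$ is pulled back from some $\cZ_m$, so its source is placid. If $\{\cZ'_j\}$ is a second tower for $\cZ$, the resulting maps $\cZ_m\to\cZ'_j$ are smooth, since Artinian points of $\cZ_m$ lift to $\cZ$ and $\cZ\to\cZ'_j$ is formally smooth. Thus $\h(\cZ)$ does not depend on the tower.

Proper pushforward, exterior products, the localization sequence and refined Gysin maps all commute with smooth pullback, so they pass to the limit. If $\cY$ is placid over $\A^1$, the Gysin map $0^!$ kills classes supported on the fiber $\cY_0$, by the self-intersection formula. It therefore induces a \emph{specialization} map $\spe\colon\h(\cY|_{\Gm})\to\h(\cY_0)$.

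A \emph{grading} of $\cZ$ is a choice of locally constant functions $c_m\colon\cZ_m\to\Q$, for large $m$, such that $c_{m+1}-c_m$ is the relative dimension. A $k$-dimensional cycle on $\cZ_m$ then has degree $c_m-k$. We grade products and fibers so that exterior products and Gysin maps preserve degrees. Let $\phi\colon\cZ'\to\cZ$ be a proper map of graded stacks. Using the tower on $\cZ'$ pulled back from $\cZ$, put $\delta=c'_m-\phi^*c_m$ and
$$\phi_!(a)=\phi_*(q^\delta a).$$
This operation is functorial and commutes with specialization. In Chow theory it preserves degrees.

A proper morphism is an \emph{envelope} if it has a section over each member of a finite stratification of the target by finitely presented locally closed substacks.

\begin{lemma}[cf.\ \cite{Ki}]\label{lem.descent}
For an envelope $\cZ'\to\cZ$ of placid stacks, the following sequence is exact:
$$\h(\cZ'\times_\cZ\cZ')\rightrightarrows\h(\cZ')\to\h(\cZ)\to0.$$
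\end{lemma}
\begin{proof}
We may assume that $\cZ$ is reduced and of finite type. Let $Q$ be the cokernel. Choose a section over a nonempty open substack, with closed complement $\cW$, and let $\cY\subset\cZ'$ be the closure of the section. The map $\cZ'\times_\cZ\cY\to\cZ'$ is an isomorphism away from $\cW$, so $Q$ is generated by $\h(\cY)$ and $\h(\cZ'|_\cW)$. By Noetherian induction we get a surjection $\h(\cY)\oplus\h(\cW)\to Q$ which kills $\h(\cY|_\cW)$. Now use the exact sequence
$$\h(\cY|_\cW)\to\h(\cY)\oplus\h(\cW)\to\h(\cZ)\to0.$$
It follows from \cite[Example 1.8.1]{Fu} in Chow theory, and from the long exact localization sequence in $K$-theory.
\end{proof}

\section{Loops and twisted arcs}

{\bf Background hypotheses.} In this section and the next two, $X$, $G$ and $M$ are as in Section~\ref{sec.good}. The stabilizers may have any dimension.

\subsection{Loops and charts}
Let $B_\ell=\A^\ell$ have coordinates $z_i$, and put $f=\prod_i(t-z_i)$. Let $T\to B_\ell$ be a morphism of varieties. For a $T$-algebra $R$, write $\hat R=\varprojlim R[t]/f^m$. We will use the fact that $U(\hat R)=\varprojlim U(R[t]/f^m)$ for an algebraic space $U$ of finite type \cite[Theorem 1.1]{Bh}.

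A \emph{loop} over $R$ is a morphism $\gamma\colon\Spec\hat R[1/f]\to\X$, together with an extension $\bar\gamma\colon\Spec\hat R\to M$ of its image. Loops form a category $\cL_T$ fibered in groupoids. When $T$ is the origin we write $\cL$. Loops are unaffected by repeating a factor of $f$ or by translating $t$. If $f$ is a product of two coprime factors, a loop is a pair of loops, one for each factor.

A loop has an underlying projective $\hat R[1/f]$-module of rank $n$. A \emph{lattice} is a finitely generated projective $\hat R$-submodule that spans it. Let $\cL_T^+$ classify loops with a lattice.

\begin{defi}
A \emph{chart} over $T$ is a graded placid stack with a proper morphism to $\cL_T^+$. A morphism of charts is a morphism over $\cL_T$. It need not respect lattices or gradings.
\end{defi}

Given a lattice $\Lambda$, the lattices $\Lambda'$ with $f^N\Lambda\subset\Lambda'\subset f^{-N}\Lambda$ form a projective scheme \cite{Zh}, and this condition is symmetric in $\Lambda$ and $\Lambda'$. For two charts $\cZ,\cZ'$, it cuts out a closed substack of $\cZ\times_{\cL_T}\cZ'$ that is proper over both factors. We call these substacks the \emph{pieces} of the fiber product. They are charts, and every morphism from a quasi-compact stack to the fiber product factors through a piece. Applying this to graphs shows that morphisms of charts are proper.

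\begin{defi}
Let $\h(\cL_T)$ be the colimit of the groups $\h(\cZ)$ over all charts $\cZ$, along the maps $\phi_!$.
\end{defi}

\subsection{Twisted arcs}\label{sec.arcs}
Let $\theta\in\Q^n$, choose $r$ with $r\theta\in\Z^n$, and write $t=s^r$. Let $X_\theta$ be the functor of loops $\gamma\in X(R((t)))$ for which $t^\theta\gamma$ extends to $R[[s]]$, over $\bar\gamma$. Equivalently, every covariant with values in $V$ takes $\gamma$ into the lattice
$$V_\theta=\bigoplus_\rho t^{-\lfloor\rho(\theta)\rfloor}V^\rho[[t]],$$
where the $V^\rho$ are the weight spaces. It is enough to test $V\in\Sigma$, and in this form the condition makes sense for real $\theta$. Let $P_\theta$ be the group of $k\in G(R((t)))$ with $t^\theta kt^{-\theta}\in G(R[[s]])$, and put $\cJ_\theta=[X_\theta/P_\theta]$.

Multiplication by $t^\theta$ identifies $\cJ_\theta$ with the stack of \emph{twisted arcs} $[\Spec R[[s]]/\mu_r]\to\X$ whose central value lies in $I_\theta$. Truncation in $s$ makes it placid. The truncations of $X_\theta$ are iterated affine bundles over $X^g$, and those of $P_\theta$ are split unipotent extensions of $Z_G(g)$. Hence $\h(\cJ_\theta)=\h(I_\theta)$. We give $\cJ_\theta$ the age grading.

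Suppose that $\theta'$ is adjacent to $\theta$. The formula for $V_\theta$ shows that $X_{\theta'}\subset X_\theta$ and $P_{\theta'}\subset P_\theta$ are the inverse images of $X^+$ and $P$. Thus $\phi\colon\cJ_{\theta'}\to\cJ_\theta$ is a base change of the second map in \eqref{eq.hall}, and
\begin{equation}\label{eq.hallarc}
\phi_!(a)=q^d\Ind(a).
\end{equation}

\subsection{Collision charts}
Let $\bt=(\theta_1,\dots,\theta_\ell)$ be rational vectors in $[0,1)^n$. Then $P_{\theta_i}\subset G[[t]]$ is the inverse image of a parabolic subgroup $\bar P_i\subset G$. Write $B=B_\ell$, let $B^\circ$ be the complement of the diagonals, and put $S^\circ=B^\circ\times\prod G/\bar P_i$.

For $V\in\Sigma$, a point $(z,k_1,\dots,k_\ell)$ of $S^\circ$ defines the lattice $\Lambda_V$ which equals $k_iV_{\theta_i}$ at $t=z_i$. These lattices are bounded, so they define a map from $S^\circ$ to a projective $B$-scheme of lattices $\mathrm{Gr}_V$. Let $S$ be the normalization of the closure of $S^\circ$ in the product, over $B$, of $B\times\prod G/\bar P_i$ and all the $\mathrm{Gr}_V$. It is projective over $B$. The group scheme $K$ with $K(R)=G(\hat R)$ acts on it through a smooth quotient of finite type.

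Let $Z$ be the functor of triples $(p,\gamma,\bar\gamma)$ with $p\in S(R)$ and $\gamma\in X(\hat R[1/f])$ a loop, such that
\begin{equation}\label{eq.integral}
\varphi(\gamma)\in\Lambda_V(p)\quad\text{for all }V\in\Sigma\text{ and }\varphi\in\bar\gamma^*\cF_V.
\end{equation}
Put $\cZ_\bt=[Z/K]$.

\begin{prop}\label{prop.collision}
The stack $\cZ_\bt$ is proper over $\cL_B^+$. It is placid, with a tower of spaces $Z_m$ that are smooth over $S$.
\end{prop}
\begin{proof}
The modules $\bar\gamma^*\cF_V$ are finitely generated. So \eqref{eq.integral} asks that finitely many elements of $\hat R[1/f]$ lie in $\hat R$, which is a finitely presented closed condition. Since $S\to B$ is projective, the first assertion follows.

Regard $\Lambda_V$ as a vector bundle $\underline V$ on $S\times\A^1$, trivialized where $f\neq0$. Extend this notation to direct sums of members of $\Sigma$. An equivariant polynomial map $V\to W$ between such sums sends $V_\theta$ into $W_\theta$. It therefore gives a morphism $\underline V\to\underline W$ over $S^\circ\times\A^1$ and over $\{f\ne0\}$. The remaining locus has codimension at least two, so by normality the morphism is defined everywhere. Polynomial identities between such maps continue to hold, by density.

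We claim that the zero scheme of $F\colon\underline V_0\to\underline W_0$ is smooth over $S\times\A^1$. Let $I$ be the ideal of $X'\subset V_0$. Since $X'$ is smooth, the map $\C[V_0]/I^2\to\C[X']$ has an algebra section. Since $G$ is reductive, the section can be chosen equivariant. Writing it in coordinates, and using reductivity again, we get equivariant polynomial maps $\sigma(v,w)$ and $\beta(v,w,w')$, linear in each of $w,w'\in W_0$, such that
$$F\bigl(v-\sigma(v,F(v))\bigr)=\beta\bigl(v,F(v),F(v)\bigr).$$
This identity holds on $\underline V_0$. If $v$ is a zero of $F$ modulo an ideal of square zero, then $v-\sigma(v,F(v))$ is a zero of $F$ congruent to $v$. This proves the claim.

Now consider the subalgebra of $\pi_*\cO_X\boxtimes\cO_{S\times\A^1}[1/f]$ generated by the pairings of $\cF_V$ with $\Lambda_V^*$, for $V\in\Sigma$. Let $\underline X$ be its relative spectrum over $M\times S\times\A^1$. Over $M'$ it is the zero scheme just considered. Indeed, that scheme is flat, so its functions embed in their localization at $f$. They include all the generators, because every covariant of $X'$ extends to $V_0$. Hence $\underline X$ is smooth over $S\times\A^1$.

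Condition \eqref{eq.integral} says exactly that $\gamma$ extends to an $\hat R$-point of $\underline X$. Thus $Z=\varprojlim Z_m$, where $Z_m$ is the Weil restriction of $\underline X$ along the finite flat map $\{f^m=0\}\to S$. It is an algebraic space of finite type \cite{Ry}. It is smooth over $S$, and $Z_{m+1}\to Z_m$ is a torsor under a vector bundle. Finally, if each $\Lambda_V$ lies between $f^NV[t]$ and $f^{-N}V[t]$, then $K$ acts on $Z_m$ through $G(R[t]/f^{m+2N})$.
\end{proof}

The construction commutes with translations and permutations of the points. Over the open set where $z_1,\dots,z_k$ differ from $z_{k+1},\dots,z_\ell$, it gives
\begin{equation}\label{eq.factor}
\cZ_\bt=\cZ_{\theta_1,\dots,\theta_k}\times\cZ_{\theta_{k+1},\dots,\theta_\ell}.
\end{equation}
Over $B^\circ$ it gives $B^\circ\times\prod\cJ_{\theta_i}$. The product grading extends uniquely from $B^\circ$, because the $Z_m$ are normal. So $\cZ_\bt$ is a chart, which we call a \emph{collision chart}. Taking $\ell=1$ shows that every $\cJ_\theta$ is a chart.

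\subsection{Generators and relations}

\begin{lemma}\label{lem.envelope}
Suppose that $T$ maps to the origin, and let $\cZ$ be a chart over $T$. Then some finite disjoint union of pieces of the stacks $\cZ\times_\cL\cJ_\theta$ is an envelope of $\cZ$.
\end{lemma}
\begin{proof}
Let $\gamma$ be a loop over an algebraically closed field $\kappa$. The norms on $\kappa((t))^n$ form the building of $G$, a complete CAT(0) space \cite{BT}. Its standard apartment is $\mathbb R^n$, the stabilizer of $\theta$ is $P_\theta$, and any two points lie in a common apartment. The hyperplanes $\rho\in\Z$, for $\rho\in\Pi$, divide the apartments compatibly into bounded \emph{facets}. The barycenters of the facets fall into finitely many orbits, represented by a finite set $\Theta\subset\Q^n$.

Let $C(\gamma)$ be the set of points $k\theta$ of the building with $k^{-1}\gamma\in X_\theta$. In each apartment it is defined by inequalities $\rho\geq\text{integer}$, with $\rho\in\Pi$. So it is a closed convex union of facets. By \cite[Theorem 1.1]{BIS}, a loop in a stack with affine diagonal and a good moduli space extends over a root stack of the disc. Applied to $[X'/G]$, this shows that $C(\gamma)$ is not empty.

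A geometric point of $\cZ$ gives a loop $\gamma$ and a lattice, that is, a base point $b_0$ of the building. The images in $\cZ$ of the pieces of $\cZ\times_\cL\cJ_\theta$, for $\theta\in\Theta$, are constructible and cover $\cZ$. By compactness of the constructible topology, finitely many suffice. Hence there is a radius such that the ball about $b_0$ always meets $C(\gamma)$. Choose a disjoint union $\cZ'$ of pieces, one for each $\theta\in\Theta$, whose fibers contain the barycenters of all facets of $C(\gamma)$ meeting this ball.

The set $C(\gamma)$ has a unique point nearest to $b_0$. The barycenter of its facet is a distinguished point of the fiber of $\cZ'\to\cZ$, and it is determined by that fiber as a set of norms.

Now $\cZ'$ is a closed substack of a bundle over $\cZ$ whose fiber is a projective scheme of norms. This embedding descends to some level $\cZ_m$. The distinguished point over a geometric point of $\cZ_m$ is fixed by automorphisms and by Galois conjugation. Since the characteristic is zero, it defines a section over the residual gerbe. Spreading out these sections and using Noetherian induction gives the required stratification.
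\end{proof}

\begin{lemma}\label{lem.coker}
Suppose that $T$ maps to the origin. Then $\h(\cL_T)$ is the quotient of $\bigoplus_\theta\h(\cJ_\theta\times T)$ obtained by identifying the two pushforwards from each piece of $(\cJ_\theta\times_\cL\cJ_{\theta'})\times T$.
\end{lemma}
\begin{proof}
Call this quotient $Q$. Any two morphisms from a chart to $\coprod\cJ_\theta\times T$ induce the same map to $Q$, since together they factor through pieces. Given a chart $\cZ$, choose an envelope $\cZ'$ with such a morphism. By Lemma~\ref{lem.descent}, the map $\h(\cZ')\to Q$ descends to $\h(\cZ)$. Envelopes are stable under base change, so the result is independent of the choice and compatible with morphisms of charts. It defines an inverse to $Q\to\h(\cL_T)$.
\end{proof}

\begin{thm}\label{thm.presentation}
The charts $\cJ_\theta$ induce an isomorphism $\hst(\X)\cong\h(\cL)$. In particular, $\hst(\X)$ does not depend on $\Sigma$.
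\end{thm}
\begin{proof}
By \eqref{eq.hallarc}, the Hall relations hold in $\h(\cL)$. We must show that they imply the relations of Lemma~\ref{lem.coker}.

Let $\cW$ be a piece as in that lemma. By the Bruhat decomposition it has a finite stratification by the relative position of the two norms. For a suitable representative $\theta'$, each stratum is
$$[(X_\theta\cap X_{\theta'})/(P_\theta\cap P_{\theta'})].$$
Subdivide the segment $[\theta,\theta']$ by points $\eta_0=\theta,\eta_1,\dots,\eta_{2k}=\theta'$. The even points are the endpoints and the points where the segment crosses a hyperplane, and the odd points are the midpoints between them. Each odd point is adjacent to its two neighbors. Form the chart
$$\cJ_{\eta_1}\times_{\cJ_{\eta_2}}\cJ_{\eta_3}\times_{\cJ_{\eta_4}}\dots\times_{\cJ_{\eta_{2k-2}}}\cJ_{\eta_{2k-1}},$$
which is understood to be $\cJ_\theta$ if $k=0$. By \eqref{eq.hallarc}, its pushforwards to $\cJ_\theta$ and $\cJ_{\theta'}$ agree modulo Hall relations.

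For every $\eta$ on the segment we have $X_\theta\cap X_{\theta'}\subset X_\eta$ and $P_\theta\cap P_{\theta'}\subset P_\eta$. So the stratum lifts to this chart. The inverse images of $\cW$ in these charts therefore form an envelope of $\cW$, and every class on $\cW$ comes from them.
\end{proof}

\section{The stack product}

\subsection{Specialization}
Take $f=t(t-z)$ over $T=\A^1$. Over $\Gm$ we have $\cL_{\Gm}=\cL\times\cL\times\Gm$, and products of charts are charts. So two classes $a,b\in\h(\cL)$ define a class $a\times b\times[\Gm]$ in $\h(\cL_{\Gm})$.

\begin{lemma}\label{lem.sp}
There is a unique homomorphism $\spe\colon\h(\cL_{\Gm})\to\h(\cL)$ compatible with the specialization maps of all charts over $\A^1$.
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem.coker} to $\X\times\X$, with parameter space $\Gm$. The generators lie on the charts $\cZ_{\theta_1,\theta_2}|_{\Gm}$, and the relations on pieces of their fiber products. All of these are restrictions of charts over $\A^1$. Since specialization commutes with $\phi_!$, it respects the relations.

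Let $\cY$ be any chart over $\A^1$. By Lemma~\ref{lem.envelope}, a class on $\cY|_{\Gm}$ lifts to pieces of the fiber products of $\cY$ with collision charts. These pieces also extend over $\A^1$, which gives the compatibility.
\end{proof}

\begin{defi}
The \emph{stack product} on $\hst(\X)=\h(\cL)$ is
$$a\star b=\spe(a\times b\times[\Gm]).$$
\end{defi}

\subsection{Associativity}
Let $a_i\in\h(\cJ_{\theta_i})$. Extend $a_1\times\dots\times a_\ell\times[B^\circ]$ to a class $\xi\in\h(\cZ_\bt)$, and let $\langle a_1,\dots,a_\ell\rangle\in\h(\cL)$ be the image of its Gysin pullback $0^!\xi$ to the origin. Two extensions differ by classes supported over the diagonals. Each diagonal contains the origin and has trivial normal bundle, so $0^!$ kills these classes. Hence the bracket is well defined. It is symmetric in its arguments, and $\langle a\rangle=a$.

\begin{prop}\label{prop.multi}
For $0<k<\ell$ we have
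$$\langle a_1,\dots,a_\ell\rangle=\langle a_1,\dots,a_k\rangle\star\langle a_{k+1},\dots,a_\ell\rangle.$$
\end{prop}
\begin{proof}
Let $j\colon\A^1\to B_\ell$ put the first $k$ points at $0$ and the others at $z$. The restriction of $\cZ_\bt$ along $j$ is a chart for $f=t(t-z)$. Functoriality of Gysin maps gives $0^!\xi=\spe(j^!\xi|_{\Gm})$.

Choose extensions $\xi'$ and $\xi''$ for the two groups of points, with $\xi''$ pulled back from the quotient by translations. On the open set where \eqref{eq.factor} holds, $\xi-\xi'\times\xi''$ is supported over diagonals within the two groups. These diagonals contain the image of $j$, so $j^!$ kills the difference. Therefore
$$j^!\xi|_{\Gm}=0^!\xi'\times0^!\xi''\times[\Gm],$$
and Lemma~\ref{lem.sp} completes the proof.
\end{proof}

\begin{thm}\label{thm.main}
Let $\X$ be a smooth quotient stack with a good moduli space $M$. The stack products on $\Ast(\X)$ and $K_{\mathrm{st}}(\X)$ are commutative and associative, and the first preserves the rational grading. They have the following further properties.
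\begin{enumerate}
\item[(i)] If $c\in\h(\X)$ and $a\in\h(I_\theta)$, then $c\star a=c|_{I_\theta}\cdot a$. In particular, the fundamental class of $\X$ is the identity.
\item[(ii)] For an \'etale morphism $M_1\to M$ of finite type, the pullback $\hst(\X)\to\hst(\X\times_MM_1)$ is a ring homomorphism.
\item[(iii)] The rings do not depend on the presentation of $\X$.
\end{enumerate}
\end{thm}
\begin{proof}
By Proposition~\ref{prop.multi}, $a\star b=\langle a,b\rangle$, which is symmetric. By the same proposition, both $(a\star b)\star c$ and $a\star(b\star c)$ equal $\langle a,b,c\rangle$. Every operation in the definition preserves degrees.

(i) Take $\bt=(\theta,0)$, and pull back to the line $(z_1,z_2)=(0,u^r)$, where $r\theta\in\Z^n$. Here $S=B\times G/\bar P_1$, so the finite levels are smooth over the line. A point of the chart is an equivariant map $t^\theta\gamma$ from $\Spec\hat R[s]/(s^r-t)$ to $X$. Evaluation at $s=0$ gives a map $e_1$ to $I_\theta$, and evaluation at $s=u$ gives a map $e_2$ to $\X$. The class $e_1^*a\cdot e_2^*c$ extends $a\times c\times[\Gm]$. Its restriction to the fiber $\cJ_\theta$ over $u=0$ is $a\cdot c|_{I_\theta}$. The base change $z=u^r$ does not affect $0^!$, by functoriality of Gysin maps.

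(ii) A lift of $\bar\gamma$ to $M_1$ is the same as a lift of its restriction to $f=0$. So the induced map on loops is representable, \'etale and of finite presentation. Charts pull back to charts and twisted arcs to twisted arcs. \'Etale pullback commutes with $\phi_!$, exterior products and specialization.

(iii) Two presentations give two vector bundles $E,E'$ on $\X$. Loops, twisted arcs and ages are intrinsic, so only the notion of lattice changes. Suppose that $\cZ$ is a chart for $E$, that $\cZ'$ is a chart for $E'$, and that each carries lattices in both bundles. Bounding the distance between the two $E$-lattices gives closed substacks of their fiber product that are proper over $\cZ'$. Doing so for $E'$ gives substacks proper over $\cZ$. By quasi-compactness the two families are cofinal, so these pieces are charts for both presentations.

A twisted arc carries a lattice in every vector bundle, namely its invariant sections. Hence the quotient in Lemma~\ref{lem.coker} is the same for both presentations.

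A collision chart for $E$ also carries an $E'$-lattice, once $\Sigma$ is large. To see this, take the submodule of $E'[1/f]$ on $\underline X$ generated by the images of the $\Lambda_V$, for $V\in\Sigma$, under equivariant maps $V\otimes\cO_X\to E'$ defined locally on $M$. Over $X'$, the bundle $E'$ is the image of an equivariant idempotent on $V'\otimes\cO_{X'}$, for some representation $V'$. If $\Sigma$ contains the constituents of $V'$, then all these maps extend over $\underline X$, as in Proposition~\ref{prop.collision}. The submodule is then the image of the idempotent on $\underline V'$, so it is a vector bundle. Its sections along $\gamma$ form the required lattice.

Finally, fix classes $a,b$ on connected components of $I_\mu\X$, and take the corresponding parts $\cZ,\cZ'$ of the two collision charts over $\A^1$. They coincide over $\Gm$. Choose a piece $\cW$ of their fiber product containing the diagonal over $\Gm$. Push $a\times b\times[\Gm]$ into $\cW$ along the diagonal and specialize. In either presentation, $a\star b$ is obtained by lifting the resulting class to pieces of the $\cW_0\times_\cL\cJ_\theta$ and projecting to the $\cJ_\theta$. So the two products agree.
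\end{proof}

\begin{remark}
Part (ii) extends the \'etale functoriality in \cite[Theorem 6.10]{EJK}. That statement should be read for maps that preserve stabilizers, since pullback along $\Spec\C\to B(\Z/2)$ is not multiplicative.
\end{remark}

\section{Comparison with the logarithmic trace}

We recall the class $\T^{tw}$ from \cite{EJK}. Suppose that $m_1,m_2,m_3$ generate a finite group $H$ and that $m_1m_2m_3=1$. On the fixed locus of $H$, write $\T=\bigoplus\T_E\otimes E$, where $E$ runs over the irreducible representations of $H$. Then $\T^{tw}=\bigoplus\T_E^{\oplus r_E}$, where
\begin{equation}\label{eq.logtrace}
r_E=\sum_{i=1}^3L(m_i)(E)-\dim E+\dim E^H.
\end{equation}
The logarithmic trace $L(m)(E)$ is the age of $m$ on $E$.

\begin{thm}\label{thm.compare}
Suppose that $G$ acts with finite stabilizer. Then $\hst(\X)=\h(I_\mu\X)$, and the stack product is given by \eqref{eq.ejk}. Formula \eqref{eq.ejk} also holds in $\hst(\X)$ when $G$ is a torus.
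\end{thm}

If the stabilizers are finite, a nonzero cocharacter has no fixed points, so there are no Hall relations. To compute the product we replace the collision chart by a space of maps from a cone over a curve. We assume finite stabilizer until the last paragraph of the proof.

\subsection{A second model of the collision}
Let $c$ bound the orders of the stabilizers. Let $H$ be the quotient of the free group $F_2$ by the intersection of all its normal subgroups of index at most $c$. It is a finite group with generators $m_1,m_2$. The kernel is characteristic, so $m_1$, $m_2$ and $m_3=(m_1m_2)^{-1}$ have the same order $r$. Maps $B\mu_r\to\X$ form the inertia stack, and maps $BH\to\X$ form the double inertia stack. Write $\cJ=\coprod\cJ_\theta$.

Let $C\to\mathbb P^1$ be a connected $H$-cover, branched only over $0,1,\infty$, with points $p_1,p_2,p_3$ above these at which $m_i$ acts on the tangent line by $\exp(2\pi\sqrt{-1}/r)$. Let $x$ be the coordinate on $\mathbb P^1$, and let $D$ be the reduced fiber over $\infty$. Put
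$$A=\bigoplus_{k\ge0}H^0(C,\cO(kD))\,u^k,\qquad Y=\Spec A,\qquad t=xu^r.$$
Then $Y$ is a normal surface, finite and flat over $Y/H=\Spec\C[u,t]$. It is an $H$-torsor away from the zeros of $f=t(t-u^r)$.

Let $\cN$ be the stack over the $u$-line whose $R$-points are the maps $[Y_{\hat R}/H]\to\X$. Its truncations modulo $f^m$ are quotient stacks of finite type, as one sees by framing the direct image of the vector bundle and taking Weil restrictions. Since $\X$ is smooth and $H$ is finite, they are smooth over the line, and the transition maps are affine bundles. So $\cN$ is placid.

Over $u\ne0$ the source consists of two twisted discs, so $\cN|_{\Gm}=\cJ\times\cJ\times\Gm$. The lines of the cone through $p_1$ and $p_2$ give evaluation maps $e_1,e_2\colon\cN\to I_\mu\X$, which extend the central values of the two arcs. We grade $\cN$ by the sum of the two ages. Invariant sections give a lattice, and hence a map $\cN\to\cL^+_{\A^1}$.

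\begin{lemma}\label{lem.sep}
This map is representable, separated and of finite presentation.
\end{lemma}
\begin{proof}
Write $\cO$ for the ring of $Y_{\hat R}$. A lift of a loop with lattice $\Lambda$ is an $H$-stable projective $\cO$-lattice $\tilde\Lambda\subset\Lambda\otimes\cO[1/f]$ with $\tilde\Lambda^H=\Lambda$, for which the covariants of $\gamma$ are regular. Every equivariant $\cO$-module is a quotient of copies of $\cO\otimes\C[H]$, and $Y$ is a torsor where $f\neq0$. So there is a fixed $N$ with $f^N\tilde\Lambda\subset\Lambda\otimes\cO\subset\tilde\Lambda$. Thus $\tilde\Lambda$ is a point of a projective scheme of $\hat R$-lattices. Projectivity over $\cO$ is an open condition, the other conditions are closed, and all are finitely presented.
\end{proof}

Let $\cZ$ be the union of the collision charts over $(z_1,z_2)=(0,u^r)$. It agrees with $\cN$ over $\Gm$, compatibly with lattices. Let $\cW\subset\cZ\times_{\cL^+_{\A^1}}\cN$ be the closure of the graph of this identification, formed at a finite level.

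\begin{lemma}\label{lem.proper}
Both projections $\cW\to\cN$ and $\cW\to\cZ$ are proper.
\end{lemma}
\begin{proof}
The first is proper because $\cZ$ is a chart. The second is separated and finitely presented by Lemma~\ref{lem.sep}. We apply the valuative criterion at a finite level. Points over $R=\C[[w]]$ lift through the tower, so it suffices to lift an $R$-point of $\cZ$ with $u=w^k$, $k\geq1$. Then $\hat R=\C[[w,t]]$.

Over this strictly henselian ring, $\X\times_M\Spec\hat R=[U/\Gamma]$, where $U$ is finite over $\hat R$ and $\Gamma$ is a stabilizer group \cite[Lemma 2.2.3]{AV}. The loop is a $\Gamma$-torsor over $\hat R[1/f]$ with an equivariant map to $U$.

The fundamental group of $\Spec\hat R[1/f]$ is the profinite completion of the group of the link of $t(t-w^{kr})=0$. This is the $(2,2kr)$ torus link, whose group has two generators. The scheme $Y_{\hat R}$ is local, Cohen--Macaulay and regular in codimension one. So it is normal, and $Y_{\hat R}[1/f]$ is a connected $H$-torsor. By the definition of $H$, the kernel of any surjection $F_2\to H$ is killed by every homomorphism $F_2\to\Gamma$. Hence the $\Gamma$-torsor is induced from $Y_{\hat R}[1/f]$ by a homomorphism $H\to\Gamma$.

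The resulting equivariant map $Y_{\hat R}[1/f]\to U$ extends to $Y_{\hat R}$ by normality. This gives an $R$-point of $\cN$. Over $\C((w))$ it is the given pair of twisted arcs, since the diagonal of $\X\to M$ is finite. The two lattices agree over $\C((w))$, and hence over $R$. So we have an $R$-point of $\cW$.
\end{proof}

\subsection{The excess bundle}
\begin{proof}[Proof of Theorem~\ref{thm.compare}]
Put $\bar A=A/uA$ and $\tilde A=\bigoplus_{k\ge0}H^0(\cO(kD)|_D)$. The exact sequences
$$0\to\bar A_k\to\tilde A_k\to H^1(\cO((k-1)D))\to H^1(\cO(kD))\to0$$
show that $\bar A\subset\tilde A$, and that as representations of $H$,
\begin{equation}\label{eq.gaps}
\tilde A_{>0}/\bar A_{>0}\cong H^1(C,\cO_C).
\end{equation}
The scheme $\Spec\tilde A$ is the disjoint union of the cotangent lines at the points of $D$. The element $m_1m_2$ acts on the line at $p_3$ by $\exp(2\pi\sqrt{-1}/r)$. Restriction to that line therefore defines a morphism $\nu\colon\cN_0\to\cJ$ over $\cL$, where $\cN_0$ is the fiber at $u=0$.

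The graph of $\nu$ lies in a part of $\cN_0\times_\cL\cJ$ where the lattices are at bounded distance. So Lemma~\ref{lem.sep} shows that $\nu$ is representable, separated and finitely presented. The map $\cW_0\to\cN_0$ is surjective, and $\cW_0\to\cJ$ is proper because it is a morphism of charts. Hence $\nu$ is proper. Specializing $a\times b\times[\Gm]$ on $\cW$ and using both projections gives
$$a\star b=\nu_!(e_1^*a\cdot e_2^*b).$$

By Section~\ref{sec.placid}, $\nu$ is pulled back from a proper map between smooth stacks of finite type. The identification $\h(\cJ)=\h(I_\mu\X)$ is given by restriction to the constant arcs, so we compute this restriction.

\'Etale locally on $M$, we have $\X=[U/\Gamma]$ with $U$ smooth and affine. For each homomorphism $H\to\Gamma$, the map $\nu$ is given by the inclusion $U(\bar A^\wedge)^H\subset U(\tilde A^\wedge)^H$, where the rings are completed. Since $\bar A_0=\C$, the inverse image of the constant arcs is $U^H$, as a scheme. Globally it is the double inertia stack, and $\nu$ restricts to $\mu$.

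The inclusion is injective on tangent spaces. Along the constant maps its normal bundle is $(\T\otimes\tilde A/\bar A)^H$, and the part of degree zero is the normal bundle of $\mu$. By \eqref{eq.gaps}, the excess bundle is $(\T\otimes H^1(C,\cO_C))^H$, the obstruction bundle of \cite{FG}.

For an irreducible $E$, the bundle $(E\otimes\cO_C)^H$ on $\mathbb P^1$ has rank $\dim E$ and degree $-\sum_iL(m_i)(E)$, and its space of sections is $E^H$. By Riemann--Roch, its first cohomology has dimension \eqref{eq.logtrace}. This is the Chevalley--Weil computation behind \cite[Lemma 8.5]{JKK}. So the excess bundle is $\T^{tw}$.

The excess intersection formula (\cite[Proposition 6.6]{Fu}, \cite[Theorem 3.8]{Ko}) now gives \eqref{eq.ejk}, up to the factor $q^\delta$ in $\nu_!$. By \eqref{eq.logtrace}, the codimension of $\nu$ is the sum of the ages of $m_1$ and $m_2$ minus the age of $m_1m_2$. Hence $\delta=0$.

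Finally, let $G$ be a torus, with arbitrary stabilizers. Choose $r$ with $r\theta_1,r\theta_2\in\Z^n$, take $H=(\Z/r)^2$, and map $m_i$ to $\exp(2\pi\sqrt{-1}\,\theta_i)$. Now $Y$ is the cone $s_1^r-s_2^r=u^r$, and $S=B$. Multiplication by $s_1^{r\theta_1}s_2^{r\theta_2}$ identifies $\Lambda_V$ with $(V\otimes\cO_Y)^H$. So the collision chart is itself the quotient of $X(Y_{\hat R})^H$ by $K$, and $\nu$ is a morphism of charts. The excess computation applies unchanged, with $X'$ in place of $U$.
\end{proof}

Let $\X^s\subset\X$ be the inverse image of the largest open subset of $M$ over which the action has finite stabilizer. Theorem~\ref{thm.main}(ii), Theorem~\ref{thm.compare} and the localization sequence give the following.

\begin{corol}\label{cor.stable}
Restriction is a surjective ring homomorphism from $\hst(\X)$ onto $\h(I_\mu\X^s)$ with the orbifold product \eqref{eq.ejk}.
\end{corol}

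\section{Examples and counterexamples}\label{sec.examples}

{\bf Background hypotheses.} In this section $G$ is reductive and we work with Chow groups. The correspondence \eqref{eq.hall} is intrinsic to $I_\theta$ \cite[Section 8.1]{BDIKP}, so it can be computed in the given presentation.

\begin{example}\label{ex.grass}
Let $\GL_k$ act on $X=(\C^k)^{\oplus N}$, where $N>k$. The moduli space is a point and the stable locus is empty. Each $\theta$ is equal or adjacent to the integer vector $\lfloor\theta\rfloor$. So the ring $\Z[x_1,\dots,x_k]^{S_k}[q^\Q]$ of the untwisted sector surjects onto $\Ast(\X)$.

Every class is induced from an open facet, because pushforward along a flag bundle is surjective. Induction is transitive by \eqref{eq.hallarc}, and all open facets are equivalent to the simplex $1>\theta_1>\dots>\theta_k>0$. The relations therefore say that inducing a polynomial $a$ from this simplex to its vertex $(1^j,0^{k-j})$ gives a result independent of $j$. Up to a common power of $q$, that result is
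$$(-1)^{j(k-j)}q^{-jN}\,\partial\bigl((x_1\cdots x_j)^Na\bigr),$$
where $\partial$ is pushforward from the full flag bundle. The case $j=1$ reads $\partial\bigl((x_1^N+(-1)^kq^N)a\bigr)=0$, and it implies the others by antisymmetry of $\partial$. Factoring $\partial$ through the projective bundle gives
$$\Ast(\X)=\Z[x_1,\dots,x_k]^{S_k}[q^\Q]\big/\bigl(h_{N-k+1},\dots,h_{N-1},\,h_N+(-1)^kq^N\bigr),$$
where the $h_i$ are the complete symmetric polynomials. This is the small quantum cohomology ring of the Grassmannian $\mathrm{Gr}(k,N)$ \cite{ST}, with quantum parameter $q^N$.
\end{example}

\begin{example}
Let $\SL_2$ act on binary cubics, and use rational coefficients. The sectors are indexed by $0\le\theta\le\frac12$, and the special values are $0,\frac13,\frac12$. Let $x$ be the weight of the standard representation, and let $y$ be the fundamental class of $I_{1/3}$. The interval $(0,\frac13)$ gives the relations
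$$3x\,a(x)\,y=-\tfrac32\,x\,\bigl(a(x)-a(-x)\bigr),\qquad a\in\Q[x].$$
The interval $(\frac13,\frac12)$ eliminates the sector of $-1$ and imposes nothing further. So the ring is generated over $\Q[q^\Q][x^2]$ by $1$ and $y$ as a module, with the single relation $x^2(y+1)=0$.

The stable locus is a $\Z/3$-gerbe, on which $y$ is the sum of the two nontrivial elements. Thus $(y+1)^2-3(y+1)$ restricts to zero there, and so it is a multiple of $x^2$. It is also killed by $x^2$, and so it vanishes. Hence
$$\Ast(\X)\otimes\Q=\Q[q^\Q][x^2,y]\big/\bigl(x^2(y+1),\,(y+1)(y-2)\bigr).$$
\end{example}

We end by showing that neither the relations nor the good moduli space can be omitted from Theorem~\ref{thm.main}. Let $G=O(2)$ act on $X_1=\C^2$, preserving the form $xy$. Let $X_2$ be the projective completion $\mathbb P^2$ of $X_1$ with the three fixed points of $SO(2)$ removed. Then $[X_1/G]$ has a good moduli space. The stack $[X_2/G]$ is Deligne--Mumford, so it has no Hall relations. Both contain $\mathscr U=[\{xy\ne0\}/G]$, which is a $\Z/2$-gerbe over $\Gm$.

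\begin{prop}\label{prop.nogo}
Let $\X$ be $[X_1/G]$ or $[X_2/G]$. No associative bilinear product on $A^*(I_\mu\X)\otimes\Q[q^\Q]$ both satisfies Theorem~\ref{thm.main}(i) and restricts to the orbifold product of $\mathscr U$.
\end{prop}
\begin{proof}
Let $e$ be the fundamental class of the sector of a reflection. A reflection has finite centralizer, and its fixed locus is an affine line, together with a point in the case of $X_2$. So the rational Chow groups of this sector vanish in positive codimension.

Let $c\in A^*(\X)\otimes\Q$ be the second Chern class of $\C^2$ in the first case, and the class of the line at infinity in the second. Then $c\ne0$ and $c\star e=0$. On $\mathscr U$ we have $e\star e=1$, so the untwisted component of $e\star e$ is $1$ plus terms of positive codimension. The untwisted component of $c\star(e\star e)$ is therefore $c$ plus terms of higher codimension. It is nonzero, whereas $(c\star e)\star e=0$.
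\end{proof}

\end{document}
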